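\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{propos}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\def\bbR{\mathbb{R}}\def\bbC{\mathbb{C}}\def\bbZ{\mathbb{Z}}
\def\RP{\mathbb{R}\mathrm{P}}
\def\Tor{{\bf T}}\def\Cir{{\bf S}}\def\Kl{{\bf K}}
\def\cN{\mathcal{N}}\def\cM{\mathcal{M}}\def\cF{\mathcal{F}}\def\cP{\mathcal{P}}
\def\ve{\varepsilon}\def\tw{\tilde{\times}}
\def\ba{\boldsymbol{\alpha}}\def\bb{\boldsymbol{\beta}}\def\bo{\boldsymbol{\omega}}
\def\Re{\mathop{\rm Re}}

\begin{document}

\title{Global topology of one critical subsystem of the Kowalevski gyrostat\\ and existence of non-orientable atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kharlamov proved that one critical subsystem of the Kowalevski top in a double field has a non-orientable phase space and contains non-orientable 3-atoms. We find the diffeomorphism type of this space and extend the problem to a gyrostat with any momentum $\lambda\ne0$. The phase space then consists of three pieces, whose types we determine. If $a>b$ are the intensities of the fields, it is a manifold exactly when $\lambda^2>(a+b)^2/(a-b)$, and non-orientable atoms exist exactly when $\lambda^2<(a+b)^2/(a-b)$.
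\end{abstract}

\section{Introduction}

The Kowalevski gyrostat in a double field is described by the Euler equations on $e(3,2)^*$
\[
\dot{\bf g}={\bf g}{\times}\bo+{\bf e}_1{\times}\ba+{\bf e}_2{\times}\bb,\qquad \dot\ba=\ba{\times}\bo,\qquad \dot\bb=\bb{\times}\bo .
\]
Here $\bo$ is the angular velocity, ${\bf g}=(2\omega_1,2\omega_2,\omega_3+\lambda)$, and the constant $\lambda$ is the gyrostatic momentum. Reversing time if necessary, we assume $\lambda\geqslant0$. The phase space $\cP\cong SO(3){\times}\bbR^3$ is given by $|\ba|=a$, $|\bb|=b$, $\ba{\cdot}\bb=0$, where $a>b>0$. The system has three integrals in involution \cite{Bogo,Yeh,RS}:
\begin{align*}
H&=\omega_1^2+\omega_2^2+\tfrac12\omega_3^2-\alpha_1-\beta_2,\\
K&=(\omega_1^2-\omega_2^2+\alpha_1-\beta_2)^2+(2\omega_1\omega_2+\alpha_2+\beta_1)^2\\
&\qquad+2\lambda[(\omega_3-\lambda)(\omega_1^2+\omega_2^2)+2\omega_1\alpha_3+2\omega_2\beta_3],\\
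G&=\tfrac14[({\bf g}{\cdot}\ba)^2+({\bf g}{\cdot}\bb)^2]+\tfrac12(\omega_3-\lambda)\,{\bf g}{\cdot}(\ba{\times}\bb)-b^2\alpha_1-a^2\beta_2 .
\end{align*}

The critical set of $H{\times}K{\times}G$ is a union of invariant sets called critical subsystems. For the top ($\lambda=0$), three of them are four-dimensional. The topology of the first was found by D.B.~Zotev \cite{Zot}. The second, denoted by $\cN$, admits separation of variables \cite{KhSav}. Using this fact, M.P.~Kharlamov \cite{Kh14} proved that $\cN$ is a smooth connected non-orientable manifold, calculated its molecules and discovered the non-orientable 3-atoms $T$ and $T_1$. Neither that paper nor the later atlas \cite{Atlas} identifies the manifold $\cN$, as far as we know.

The subsystem $\cN$ persists for $\lambda\ne0$. Its equations were obtained in \cite{Kh09} and the types of its critical points in \cite{KRSS}. The latter paper points out that the topology of these four-dimensional sets had not been established. We know of no later result on the components, singularities or orientability of $\cN$ for $\lambda\neq 0$.

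Here we answer these questions. Put
\[
c_\pm=a\pm b,\qquad p^2=a^2+b^2,\qquad r^2=a^2-b^2,\qquad \lambda_\pm^2=\frac{(a\pm b)^2}{a\mp b}.
\]
We show that for $\lambda>0$ the set $\cN$ is a manifold if and only if $\lambda>\lambda_+$ (Theorem~\ref{t1}). We find its diffeomorphism type for $\lambda=0$ (Theorem~\ref{t2}) and the types of its three pieces for all positive $\lambda\ne\lambda_\pm$ (Theorem~\ref{t3}). Non-orientable atoms turn out to exist if and only if $\lambda<\lambda_+$ (Theorem~\ref{t4}), and a loop manifold $\RP^2{\times}\Cir^1$ appears (Theorem~\ref{t5}). The values $\lambda_\pm$ are known from \cite{KRSS} as those at which an equilibrium degenerates. We do not calculate the full list of marked molecules for $\lambda\ne0$.

For the gyrostat we replace separation of variables with a rank condition on the Lax matrix. The idea of locating critical points by a degeneration at one value of the spectral parameter is well known, see e.g.\ \cite{BI}. In our case it presents $\cN$ globally as a branched covering.

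\section{The main system and the rank condition}

We use the complex variables of \cite{Kh09}
\begin{gather*}
x=(\alpha_1-\beta_2)+i(\alpha_2+\beta_1),\qquad y=(\alpha_1+\beta_2)-i(\alpha_2-\beta_1),\\
z=\alpha_3+i\beta_3,\qquad w=\omega_1+i\omega_2 .
\end{gather*}
They satisfy
\begin{equation}\label{geo}
z^2+xy=r^2,\qquad |x|^2+|y|^2+2|z|^2=2p^2,\qquad \dot x=i(zw-\omega_3x).
\end{equation}
The Lax matrix of \cite{RS}, taken in the form of \cite{Kh09}, becomes symmetric after rescaling and multiplication by a constant matrix:
\[
S(t)=\begin{pmatrix} x&-\lambda t&z&tw\\ -\lambda t&\bar x&t\bar w&\bar z\\ z&t\bar w&-y-t^2&t\omega_3\\ tw&\bar z&t\omega_3&-\bar y-t^2\end{pmatrix}.
\]
Expanding the determinant and using \eqref{geo}, we get $\det S(t)=D(t^2)$, where
\[
D(\tau)=r^4+(4G-2p^2H-\lambda^2p^2)\tau+(K+2\lambda^2H)\tau^2-\lambda^2\tau^3 .
\]
We define $\cN$ as the set of points of $\cP$ at which, for some real $\kappa$,
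\begin{equation}\label{def}
D(\kappa)=0,\qquad D'(\kappa)=0,\qquad {\rm d}D(\kappa)=0 .
\end{equation}
The differential is taken on $\cP$ with $\kappa$ fixed. This set is invariant. The first two equations give the bifurcation surface $\Pi_2$ of \cite{KRSS} with the parameter $s=\kappa/2$, and the third selects the corresponding critical points.

For $\lambda=0$ we have $D=r^4(1+M\tau)^2-F\tau^2/r^4$, where $M=(2G-p^2H)/r^4$ and $F=r^8M^2-r^4K$. So \eqref{def} is the definition $F=0$, ${\rm d}F=0$ of \cite{Kh14} with $\kappa=-1/M$, provided that $\kappa=\infty$ is admitted.

From now on $\lambda>0$, except in Section~\ref{top}. A cubic has at most one multiple root, and $D(0)\ne0$. Hence $\kappa$ is a continuous non-vanishing integral on $\cN$.

\begin{lemma}\label{l1}
Conditions \eqref{def} hold if and only if ${\rm rank}\,S(\sqrt\kappa)\leqslant2$.
\end{lemma}
\begin{proof}
At a matrix of rank at most 2 all first derivatives of the determinant vanish. Conversely, let \eqref{def} hold and suppose that the rank is 3. Put $t=\sqrt\kappa$, so that $\bar t=\pm t$. The antilinear map
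\[
(v_1,v_2,v_3,v_4)\mapsto(\bar v_2,\pm\bar v_1,\bar v_4,\pm\bar v_3)
\]
preserves $\ker S$, and its square is $\pm1$. Since the kernel is a line, $t$ is real and the kernel is spanned by a vector $v$ with $v_2=\bar v_1$, $v_4=\bar v_3$. The adjugate of $S$ is a non-zero multiple of $vv^T$, so by \eqref{def} every first derivative of $S$ vanishes as a quadratic form on $v$. The derivative in $\omega_3$ gives $v_3=0$. The derivative in $t$ then gives $\lambda|v_1|^2=0$, a contradiction.
\end{proof}

We also need the function $x$ on the configuration space. Rotations act on the matrix $\left(\begin{smallmatrix}x&z\\z&-y\end{smallmatrix}\right)$ by congruence with elements of $SU(2)$, and one position of the body gives ${\rm diag}(c_-,-c_+)$. Thus the points $U\in SO(3)$ are the pairs $\pm(u,v)\in\bbC^2$ with $|u|^2+|v|^2=1$, and
\begin{equation}\label{spin}
\begin{array}{c}
x=c_-u^2-c_+v^2=\zeta_+\zeta_-,\qquad \zeta_\pm=\sqrt{c_-}\,u\pm\sqrt{c_+}\,v,\\[1mm]
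z=-c_-u\bar v-c_+\bar uv,\qquad \xi:=|x|^2+|z|^2=c_-^2|u|^2+c_+^2|v|^2 .
\end{array}
\end{equation}
The set $\{x=0\}$ consists of the two circles $\zeta_\pm=0$, on which $z=\pm r$. The rotations $(u,v)\mapsto e^{i\theta}(u,v)$ multiply $x$ by $e^{2i\theta}$. Therefore
\[
SO(3)\setminus\{x=0\}=\mathcal A{\times}\Cir^1 .
\]
The coordinate on $\Cir^1$ is $\varphi=\arg x$. The open annulus $\mathcal A$ is the sphere of $\gamma=u/v$ without two points, and $|x|=|c_-\gamma^2-c_+|/(1+|\gamma|^2)$ is a function on it.

At a critical point of $|x|$ on $\mathcal A$, the vector $(c_-u,-c_+v)$ is proportional to $(\bar u,\bar v)$, whence $uv=0$. So there are exactly two critical points: a non-degenerate maximum $c_+$ at $u=0$ and a non-degenerate saddle $c_-$ at $v=0$. The set $\{|x|\geqslant c\}\subset\mathcal A$ is an annulus for $0<c<c_-$ and a disc for $c_-<c<c_+$.

\section{Geometrical representation of the phase space}

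Put
\[
\rho=-r^2/\kappa,\qquad \Delta=|x|^2-\lambda^2\kappa,\qquad c_0=(\lambda r)^{2/3}.
\]
Note that $c_0<c_\pm$ is equivalent to $\lambda<\lambda_\pm$. For $\ve=\pm1$ consider the points $(U,\kappa,\delta,n)\in SO(3){\times}(\bbR\setminus0){\times}\bbC{\times}\bbR$ such that
\begin{equation}\label{cov}
n^2=\ve\Delta,\qquad \delta^2=\ve(\rho-x).
\end{equation}
If $x=0$, then $n\delta=\pm\lambda z\ne0$. We \emph{delete the points with $x=0$, $n\delta=-\lambda z$}. The remaining points form three sets:
\[
\cM_1\ (\kappa<0,\ \ve=1),\qquad \cM_2\ (\kappa>0,\ \ve=1),\qquad \cM_3\ (\kappa>0,\ \ve=-1).
\]
The involution $\chi:(\delta,n)\mapsto(-\delta,-n)$ acts on each of them. Its fixed set is empty in $\cM_1$, and in $\cM_2$ and $\cM_3$ it is
\[
\cF=\{\delta=n=0\}=\{x=-c_0,\ \kappa=c_0^2/\lambda^2\}.
\]
The points with $n\ne0$ are dense in each $\cM_j$.

\begin{lemma}\label{l2}
The sets $\cM_j\setminus\cF$ are smooth orientable 4-manifolds, and $\chi$ reverses their orientation. If $\lambda\ne\lambda_\pm$, then $\cM_j$ is smooth at $\cF$ as well.
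\end{lemma}
\begin{proof}
On $\cM_1$ the function $n$ does not vanish, and \eqref{cov} can be solved for $n$ and $\rho$. The remaining condition ${\rm Im}(\delta^2+x)=0$ is regular, since $x\ne0$ when $\delta=0$. The two signs of $n$ are exchanged by $\chi$.

On $\cM_2$ and $\cM_3$ we eliminate $\kappa$ and obtain one complex equation on an open subset of $SO(3){\times}\bbC{\times}\bbR$:
\[
\ve\delta^2+x+\frac{\lambda^2r^2}{|x|^2-\ve n^2}=0 .
\]
It is regular if $\delta\ne0$. If $\delta=0$, then $x$ is real and negative, and a change of $\varphi$ changes the imaginary part of the left-hand side only. The real part has a non-zero derivative in $n$ when $n\ne0$. When $n=0$, its derivative in $|x|$ is $-3$, and $|x|=c_0$ is a regular value unless $\lambda=\lambda_\pm$. Finally, $\chi$ preserves the equation and reverses the orientation of the ambient space.
\end{proof}

Define $\Phi:\cM_j\to\cP$ by keeping $U$ and putting
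\begin{equation}\label{phi}
\bar w=\frac{n\delta-\lambda z}{x}=\frac{\bar x(\rho-x)+\lambda^2(\kappa+y)}{n\delta+\lambda z},\qquad \omega_3=\frac{\ve|\delta|^2-|w|^2}{\lambda}.
\end{equation}
The two fractions for $\bar w$ agree by \eqref{geo} and \eqref{cov}, and their denominators have no common zero on $\cM_j$.

\begin{propos}\label{p1}
The map $\Phi$ induces a homeomorphism of $\cM_j/\chi$ onto a closed set $\cN_j\subset\cP$, which is a smooth embedding outside $\cF$. Moreover, $\cN=\cN_1\cup\cN_2\cup\cN_3$, the set $\cN_1$ is disjoint from the other two, and $\cN_2\cap\cN_3=\Phi(\cF)$.
\end{propos}
\begin{proof}
Put $t=\sqrt\kappa$. The upper left $2{\times}2$ block of $S(t)$ has determinant $\Delta$.

Let $\Delta\ne0$. The rank of $S$ equals 2 exactly when the Schur complement of this block vanishes, that is,
\begin{align}
-\Delta(y+\kappa)&=\bar xz^2+2\lambda\kappa z\bar w+\kappa x\bar w^2,\label{s1}\\
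\Delta\omega_3&=2\Re(\bar xzw)+\lambda(|z|^2+\kappa|w|^2).\label{s2}
\end{align}
Equation \eqref{s2}, solved for $\kappa/2$, is the partial integral $S_2$ of \cite{KRSS}. Multiplying \eqref{s1} by $x$ and \eqref{s2} by $\lambda$, we get
\[
(x\bar w+\lambda z)^2=\Delta(\rho-x),\qquad \Delta(\lambda\omega_3+|w|^2)=|x\bar w+\lambda z|^2 .
\]
Take $\ve={\rm sgn}\,\Delta$, $n=\pm\sqrt{\ve\Delta}$ and $\delta=(x\bar w+\lambda z)/n$. For $x\ne0$ the last two equations are equivalent to \eqref{cov}, \eqref{phi}. For $x=0$, equation \eqref{s1} is the second formula for $\bar w$. By Lemma~\ref{l1}, $\Phi$ is thus a bijection modulo $\chi$ between the points with $n\ne0$ and the part of $\cN$ where $\Delta\neq 0$. By density, $\Phi(\cM_j)\subset\cN$.

Denote by $m_{I,J}$ the $2{\times}2$ minors of $S$. If ${\rm rank}\,S\leqslant2$, they form a symmetric matrix of rank at most 1, so
\begin{equation}\label{min}
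m_{I,J}^2=m_{I,I}\,m_{J,J}.
\end{equation}
We have $m_{12,12}=\Delta$ and
\begin{gather*}
m_{13,13}=\overline{m_{24,24}}=\kappa(\rho-x),\\
m_{12,13}=t(x\bar w+\lambda z),\qquad m_{13,24}=-\kappa(\lambda\omega_3+|w|^2).
\end{gather*}
At a point of $\cN$ with $\Delta=0$ we have $\kappa>0$ and $x\ne0$, and \eqref{min} gives
\[
x\bar w+\lambda z=0,\qquad \lambda\omega_3+|w|^2=\ve|\rho-x|
\]
for some sign $\ve$. This is \eqref{phi} with $n=0$. The sign $\ve$ is unique unless $x=\rho$, which is the case of $\cF$. This proves the set-theoretic statements. The sets $\cN_j$ are closed, and the inverse maps are continuous, because $\kappa$, $n^2$, $\delta^2$ and $n\delta$ are continuous functions of the phase point.

It remains to show that $\Phi$ is an immersion outside $\cF$. There $m_{12,12}$ or $m_{13,13}$ is non-zero, so the rank is exactly 2. Let ${\rm d}\Phi(V)=0$. If ${\rm d}\kappa(V)\ne0$, then $S'(t)$ is tangent to the manifold of symmetric matrices of rank 2, so it vanishes as a form on $\ker S(t)$. Then $\det S$ has a zero of order at least 4 at $t\neq 0$, which is impossible since $D$ is a cubic. Hence $V$ annihilates $U$ and $\kappa$, and therefore $n^2$, $\delta^2$ and $n\delta$. As $(\delta,n)\ne0$, we get $V=0$.
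\end{proof}

Below we identify $\cF$ with $\Phi(\cF)$.

\begin{theorem}\label{t1}
For $\lambda>0$ the set $\cN$ is a manifold if and only if $\lambda>\lambda_+$. Its singular set is $\cF$. It consists of two closed orbits for $\lambda<\lambda_-$ and of one closed orbit for $\lambda_-<\lambda<\lambda_+$. Near these orbits $\cN$ is locally the product of a line and two cones over $\RP^2$ with a common vertex.
\end{theorem}
\begin{proof}
The set $\cF$ is the level $\{|x|=c_0\}$ in $\mathcal A$. It is empty exactly when $c_0>c_+$. It has two components for $c_0<c_-$ and one for $c_-<c_0<c_+$. Near any point of $\cF$ its removal separates $\cN_2$ from $\cN_3$. A set of dimension at most 1 cannot locally separate a 4-manifold, so $\cF$ is the singular set. In particular, it is invariant. For $\lambda\ne\lambda_\pm$ it contains no equilibria, since these have $|x|=c_\pm$. The involution $\chi$ acts as $-1$ on the three-dimensional normal spaces of $\cF$ in $\cM_2$ and $\cM_3$, which gives the two cones.
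\end{proof}

Let us now construct the analogue of the integral $L$ of \cite{Kh14}. Put
\[
B=m_{12,12}+m_{12,34}=\xi-\kappa(\lambda^2+|w|^2).
\]
By \eqref{geo},
\[
d:=m_{12,12}+2m_{12,34}+m_{34,34}=\kappa^2-(2H+\lambda^2)\kappa+2p^2,
\]
and \eqref{min} yields $B^2=\Delta\,d$. Substituting the first formula \eqref{phi} in $B$, we find that $B=nL$, where
\begin{equation}\label{L}
L=\frac{n(\ve\xi-\kappa|\delta|^2)+2\lambda\kappa\Re(\delta\bar z)}{|x|^2}.
\end{equation}
Where $x=0$ we have $n\ne0$ and put $L=B/n$. So $L$ is a smooth function on $\cM_j$, and
\begin{equation}\label{L2}
L\circ\chi=-L,\qquad L^2=\ve\,[\kappa^2-(2H+\lambda^2)\kappa+2p^2].
\end{equation}
The flow lifts to the double covering $\cM_j\setminus\cF$ and preserves $\kappa$ and $L$. The integral manifolds of $\cN_j$ are the common levels of $\kappa$ and $L^2$.

\section{Global topology}

\subsection{The top}\label{top}

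We recall the representation of $\cN$ for $\lambda=0$ established in \cite[Section~3]{Kh14}, with two evident misprints of the arXiv version corrected. Let $\cM\subset\bbR^9$ be given by
\begin{gather*}
\ell^2+4mh_*=1,\qquad u_1^2+Q_1^2=1,\qquad u_2^2+Q_2^2=1,\\
P_1^2=h_*u_1^2+a\ell u_1-a^2m,\qquad P_2^2=b^2mu_2^2-b\ell u_2-h_* ,
\end{gather*}
where $h_*=-(h+p^2m)/2$. Then $\cN=\cM/\chi$, where $\chi$ changes the signs of $\ell,u_1,P_1,u_2,Q_2$.

Let $\Kl$ be the Klein bottle and $C$ a fiber of its standard fibration over the circle.

\begin{theorem}\label{t2}
For $\lambda=0$ the manifold $\cN$ is diffeomorphic to
\[
\Cir^1\times\bigl((\Kl{\times}\bbR)\setminus(C{\times}\{0\})\bigr).
\]
In particular, it is aspherical, and it has three ends, with cross-sections $\Tor^3$, $\Kl{\times}\Cir^1$ and $\Kl{\times}\Cir^1$.
\end{theorem}
\begin{proof}
Consider the quadratic form $q=h_*X^2+\ell XY-mY^2$ and the vectors $v_1=(u_1,a)$, $v_2=(1,bu_2)$. They form a basis, because $e=a-bu_1u_2>0$. The equations of $\cM$ say that $q$ has discriminant 1 and that $q(v_1)=P_1^2$, $q(v_2)=-P_2^2$. Hence $q$ is determined by $P_1,P_2$ and the value $q(v_1,v_2)$ of its bilinear form. The condition on the discriminant becomes
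\[
P_1^2P_2^2+q(v_1,v_2)^2=e^2/4 .
\]
Put $c=2q(v_1,v_2)/e$, $p_k=P_k\sqrt{2/e}$ and $u_k+iQ_k=e^{i\theta_k}$. Then
\[
\cM=\Cir^1(\theta_1)\times\Cir^1(\theta_2)\times\{c^2+p_1^2p_2^2=1\},
\]
and $\chi$ acts as $(\theta_1,\theta_2,c,p_1,p_2)\mapsto(\pi-\theta_1,\theta_2+\pi,-c,-p_1,p_2)$.

Radial projection maps the last factor diffeomorphically onto the unit sphere without its four points on the $p_1$- and $p_2$-axes. This is a cylinder $\Cir^1(\theta){\times}\bbR$, $\theta=\arg(c+ip_1)$, with the points $(\pm\pi/2,0)$ deleted. On it $\chi$ acts by $\theta\mapsto\theta+\pi$. The invariant angle $\theta_2-\theta$ splits off the factor $\Cir^1$. The torus $(\theta_1,\theta)$ modulo $\chi$ is $\Kl$, and the two deleted circles become the fiber $C$.

The second factor is a circle bundle over a pair of pants, so it is aspherical. Its three ends are those of $\Kl{\times}\bbR$ and the one around $C$, which has a trivial normal bundle.
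\end{proof}

\subsection{The gyrostat}

Let $\Cir^k_*$ be the quotient of the sphere $\Cir^k$ by ${\rm diag}(-1,-1,-1,1,\dots,1)$. A diffeomorphism of singular quotients means one induced by an equivariant diffeomorphism of the double coverings. Let $\widehat\cM\subset SO(3){\times}\bbC{\times}\bbR$ be given by
\begin{equation}\label{hat}
\lambda^2\eta^2=c_0^3+x(|x|^2+n^2),\qquad\text{with}\quad \chi(U,\eta,n)=(U,-\eta,-n).
\end{equation}
Its section $Y=\{n=0\}$ is a double covering of $SO(3)=\RP^3$ branched along $\{x=-c_0\}$.

\begin{theorem}\label{t3}
Let $\lambda>0$, $\lambda\ne\lambda_\pm$. The diffeomorphism types of the pieces $\cN_j$ are constant on each interval of Table~$1$ and are as follows.

$1)$ $\cN_1\cong\Cir^1{\times}\bbR^3$.

$2)$ $\cN_2$ is given in Table~$1$.

$3)$ $\cN_3\cong\widehat\cM/\chi$. This is the interior of the space obtained from $(Y{\times}[-1,1])/\chi$ by attaching the handles listed in Table~$1$. Its end is $L(4,1){\times}\bbR$, and its regular part is non-orientable.

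Consequently, $\cN$ has two connected components for $\lambda<\lambda_+$ and three for $\lambda>\lambda_+$.
\end{theorem}

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\multicolumn{4}{l}{Table 1. The pieces $\cN_2$ and $\cN_3$}\\ \hline
Interval & $\cN_2$ & $Y$ & Indices of handles\\ \hline
$0<\lambda<\lambda_-$ & $\Cir^1{\times}\bigl((\Cir^1{\times}\bbR^2)\,\#\,\Cir^3_*\bigr)$ & $L(4,1)$ & no handles\\ \hline
$\lambda_-<\lambda<\lambda_+$ & $(\Tor^2{\times}\bbR^2)\,\#\,\Cir^4_*$ & $\RP^3\#\RP^3$ & $2$\\ \hline
$\lambda>\lambda_+$ & $\Tor^2{\times}\bbR^2$ & $\RP^3\sqcup\RP^3$ & $1,\ 2$\\ \hline
\end{tabular}
\end{center}

\begin{proof}
\emph{The piece $\cN_1$.} Here $n\ne0$, so $\cN_1$ is the part $n>0$ of $\cM_1$, and $\rho$ takes all positive values. Divide $(u,v,\delta)$ by $\sqrt\rho$. We obtain the points of the complex quadric
\[
\zeta_+\zeta_-=(1-\delta)(1+\delta)
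\]
with $(\zeta_+,\zeta_-)\ne0$, taken up to the common sign of $\zeta_\pm$. The points deleted from $\cM_1$, together with the two points $\zeta_+=\zeta_-=0$, form the lines $\{\zeta_-=0,\ \delta=1\}$ and $\{\zeta_+=0,\ \delta=-1\}$. These lines are the sets of zeros and of poles of
\[
\mu=\frac{\zeta_-}{1+\delta}=\frac{1-\delta}{\zeta_+}.
\]
So $(\mu,\delta)$ maps their complement isomorphically onto $\bbC^*{\times}\bbC$, and the change of sign acts by $\mu\mapsto-\mu$. The quotient is $\Cir^1{\times}\bbR^3$.

\emph{The piece $\cN_2$.} Here $x\ne0$. Introduce $\sigma,f,\nu,\psi$ by
\[
\delta=i\sqrt{|x|}\,\sigma,\quad e^f=\frac{r^2}{\kappa|x|},\quad e^{-\nu^2}=1-\frac{n^2}{|x|^2},\quad \psi=3\log\frac{|x|}{c_0},
\]
where $\nu$ has the sign of $n$. Then \eqref{cov} becomes
\begin{equation}\label{lev}
\sigma^2=e^f+e^{i\varphi},\qquad f+\psi=\nu^2,
\end{equation}
and $\chi$ changes the signs of $\sigma$ and $\nu$.

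The first equation defines a surface $\Sigma$, a double covering of the cylinder $(f,\varphi)$ branched at the point $(0,\pi)$. The function $f$ is proper on $\Sigma$. Its only critical point is the saddle $\sigma=0$, where $f=\Re\sigma^2+\dots$ The set $\{f>0\}$ consists of two cylinders exchanged by $\chi$. The set $\{f\geqslant-1\}$ is a closed disc with two punctures, which $\chi$ rotates by $\pi$. The second equation presents $\cM_2$ as a hypersurface in $\Sigma{\times}\mathcal A{\times}\bbR$.

This hypersurface keeps its equivariant diffeomorphism type under any deformation $\psi_s$ for which $\partial_s\psi_s$ is bounded and $0$ is never a critical value of $\psi_s$. Indeed, the hypersurfaces are regular, and $f$ is proper on their union because $\psi_s\to-\infty$ at the ends of $\mathcal A$. In the region $f\geqslant1$ the field $\partial_s$ lifts to $\partial_s-(\partial_s\psi_s)\partial_f$. Extending the lift over the remaining compact part and averaging over $\chi$, we get a complete invariant field. A change of $\lambda$ adds a constant to $\psi$, so the type is constant on each of the three intervals.

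If $\lambda>\lambda_+$, then $\psi<0$ and $f=\nu^2-\psi>0$. Hence $\cM_2$ consists of two copies of $\Cir^1{\times}\mathcal A{\times}\bbR=\Tor^2{\times}\bbR^2$ exchanged by $\chi$.

As $\lambda$ decreases through $\lambda_+$, exactly one critical point of $f+\psi-\nu^2$ crosses the zero level. In equivariant Morse coordinates this function is
\[
{\rm const}+\sigma_1^2-\sigma_2^2-\gamma_1^2-\gamma_2^2-\nu^2,
\]
and $\chi$ changes the signs of $\sigma_1,\sigma_2,\nu$. So the two copies become joined by a tube $[-1,1]{\times}\Cir^3$. Equivariantly, this tube is the sphere $\Cir^4$ with the involution ${\rm diag}(-1,-1,-1,1,1)$ and with two exchanged balls removed. The quotient is $(\Tor^2{\times}\bbR^2)\,\#\,\Cir^4_*$.

If $\lambda<\lambda_-$, then $\{\psi>0\}$ is an annulus containing both critical points of $\psi$. Choose coordinates $\mathcal A=\Cir^1{\times}\bbR(\vartheta)$ in which this annulus is $|\vartheta|<1$, and $\psi=1-\vartheta^2$ outside a compact part of it. Deforming $\psi$ linearly to $1-\vartheta^2$, we get
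\[
\cM_2\cong\Cir^1\times\{f+1=\vartheta^2+\nu^2\}.
\]
Identify $\{f\geqslant-1\}$ with the disc $|\sigma'|\leqslant1$ punctured at $\pm1/2$, and rescale $(\vartheta,\nu)$. The second factor becomes the sphere $|\sigma'|^2+\vartheta^2+\nu^2=1$ without the circles $\sigma'=\pm1/2$, and $\chi$ changes the signs of $\sigma'$ and $\nu$. The circles are unknotted and lie in two disjoint balls exchanged by $\chi$. The complement of an unknot in $\Cir^3$ is $\Cir^1{\times}\bbR^2$, so the quotient is $(\Cir^1{\times}\bbR^2)\,\#\,\Cir^3_*$.

\emph{The piece $\cN_3$.} Here $\lambda^2\kappa=|x|^2+n^2$. The substitution $\eta=\sqrt\kappa\,\delta$ identifies $\cM_3$ with
\[
\widehat\cM\setminus\{x=0,\ n\eta z\leqslant0\}.
\]
The set $\{x=0\}\subset\widehat\cM$ consists of four disjoint closed cylinders $\Cir^1{\times}\bbR(n)$, corresponding to $z=\pm r$ and $\eta=\pm r$. They have trivial normal bundles, and $\chi$ permutes them freely. A closed half of each cylinder is removed. The complement of a closed ray in $\bbR^3$ is diffeomorphic to $\bbR^3$ by a map equal to the identity outside any given neighborhood of the ray. Multiplying this map by $\Cir^1$ and applying it in tubular neighborhoods exchanged by $\chi$, we get $\cN_3\cong\widehat\cM/\chi$.

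The function $n$ is proper on $\widehat\cM$, and its critical points have $\eta=0$. Near $\eta=0$ we eliminate $\varphi$ from \eqref{hat} and obtain
\[
n^2=\frac{|c_0^3-\lambda^2\eta^2|}{|x|}-|x|^2
\]
as a function of $\eta$ and of a point of $\mathcal A$. The numerator has a saddle at $\eta=0$, and the right-hand side decreases in $|x|$. Hence, for $n>0$, there is one critical point of index 1 at $|x|=c_+$ if $c_0>c_+$, and one of index 2 at $|x|=c_-$ if $c_0>c_-$. There are no others, and $0$ is a regular value. This gives the handle decomposition. It also shows that $n$ is a proper submersion for large $|n|$, so by Ehresmann's theorem the type is constant on each interval.

If $c_0>c_+$, then $\eta^2$ lies in the right half-plane on $Y$, and the covering is trivial. If $c_-<c_0<c_+$, then $\eta^2$ is real and non-positive exactly over the disc $\{\varphi=\pi,\ |x|\geqslant c_0\}$. The covering is trivial outside this disc and is branched along its boundary, so $Y=\RP^3\#\RP^3$.

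Finally, divide \eqref{hat} by $n^2$ and let $n\to\infty$. Since $0$ is a regular value of $x$, the levels with large $n$ are diffeomorphic to $\{\eta'^2=\zeta_+\zeta_-\}$ over $SO(3)$. The parametrization $(\zeta_+,\zeta_-,\eta')=(s_1^2,s_2^2,s_1s_2)$ presents this manifold as the quotient of $\Cir^3$ by $(s_1,s_2)\mapsto(is_1,-is_2)$, which is $L(4,1)$ up to orientation. For $c_0<c_-$ all levels, including $Y$, are of this type.

In every case $\widehat\cM$ is connected, and $\cF$ has codimension 3. By Lemma~\ref{l2}, $\cN_3\setminus\cF$ is non-orientable. The number of components follows from Proposition~\ref{p1}.
\end{proof}

\section{Non-orientable atoms and loop molecules}

We use the terminology of \cite{BF}. A 3-atom is a neighborhood of a singular leaf in a regular level of an integral, here considered in $\cN\setminus\cF$. The atom $A$ is a solid torus foliated into concentric tori. The atom $T$ of \cite{Kh14} is the product of a M\"obius band and a circle. Its singular leaf is a one-sided torus, covered twice by the nearby leaves. By $\Cir^2\tw\Cir^1$ we denote the non-orientable sphere bundle over the circle.

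By Theorem~\ref{t3}, $\cN\setminus\cF$ is non-orientable for all $\lambda$. Nevertheless, non-orientable atoms do not survive for all $\lambda$.

\begin{theorem}\label{t4}
The system $\cN$ has non-orientable 3-atoms if and only if $\lambda<\lambda_+$. More precisely:

$1)$ if $\lambda\geqslant\lambda_+$, every integral manifold of $\cN\setminus\cF$ has an orientable neighborhood;

$2)$ if $0<\lambda<\lambda_+$, the iso-$\kappa$ manifolds of $\cN_2$ with $\kappa$ slightly less than $c_+^2/\lambda^2$ are diffeomorphic to $\Cir^2\tw\Cir^1$ and have the molecule $A\!-\!T$.
\end{theorem}
\begin{proof}
The case $\lambda=0$ is in \cite{Kh14}.

1) By Lemma~\ref{l2}, it suffices to find a section of the covering $\Phi$ near the given integral manifold. If $L\ne0$, choose the sheet with $L>0$.

If $L=0$, then $B=0$, that is, $\kappa(\lambda^2+|w|^2)=\xi$. By \eqref{spin},
\[
0<\kappa\leqslant c_+^2/\lambda^2,\qquad \kappa|x|\leqslant c_+^3/\lambda^2\leqslant r^2 .
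\]
Hence $\Re(r^2+\kappa x)>0$, unless $x=-c_+$, $\lambda^2\kappa=c_+^2$ and $\lambda=\lambda_+$, which is a point of $\cF$. On the open set $\Re(r^2+\kappa x)>0$ the equation $\delta^2=-\ve(r^2+\kappa x)/\kappa$ has a continuous non-zero solution. This is the required section. A regular level in an orientable manifold is orientable, so all atoms are orientable.

2) On $\cM_2$ we have $\lambda^2\kappa=|x|^2-n^2$. The maximum $c_+^2$ is attained on the set $O=\{u=0,\ n=0\}$. On it $|\rho|=c_+\lambda^2/\lambda_+^2<c_+=|x|$. Hence $\delta^2=\rho-x$ does not vanish, and it winds once around zero as $\varphi$ makes one turn. So $O$ is a single circle on which $\chi$ acts freely.

By \eqref{phi}, on $O$ we have $z=w=0$ and $\omega_3=|\delta|^2/\lambda>0$. By \eqref{geo}, $\dot\varphi=-\omega_3\ne0$. Thus near $O$ the flow is transversal to the 3-discs $\varphi={\rm const}$, on which $(\gamma,n)$ are coordinates.

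At the center of each disc $\kappa$ has a non-degenerate maximum and $L=0$. Moreover, ${\rm d}L\ne0$ there. This follows from \eqref{L}, since $\delta\ne0$ and the linear part $-(c_-\gamma+c_+\bar\gamma)$ of $z$ is invertible. By the Morse lemma, the nearby levels of $\kappa$ in the disc are small round spheres. After rescaling, $L$ on such a sphere is $C^2$-close to a non-zero linear function. So it has exactly two critical points, a non-degenerate positive maximum and a non-degenerate negative minimum.

The flow preserves $\kappa$ and $L$. Therefore the level of $\kappa$ in $\cM_2$ is an orientable sphere bundle over $O$, on which $L$ has two critical circles and all other levels are tori. The involution $\chi$ reverses the orientation of this bundle, so the quotient is $\Cir^2\tw\Cir^1$. It exchanges the two sides of the torus $L=0$ and hence preserves the orientation of this torus. The image of a thin layer around $L=0$ is then a non-trivial interval bundle over a torus, foliated by the levels of $L^2$. This is the atom $T$. The complement of the layer gives one atom $A$.
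\end{proof}

The image of $O$ is a pendulum rotation about ${\bf e}_3$ whose degeneracy was established in \cite{KRSS}. The orbits of $\cF$ have no counterpart for the top. For small $\lambda$ their loop molecules can be found in the same way.

\begin{theorem}\label{t5}
Let $0<\lambda^2<r^4/(2p^2)^{3/2}$. Then each of the two orbits in $\cF$ is a connected component of its integral manifold. In both $\cN_2$ and $\cN_3$ it has the loop molecule $A\!-\!T$ and the loop manifold $\RP^2{\times}\Cir^1$.
\end{theorem}
\begin{proof}
The assumption means that $2p^2c_0^2<r^4$, and it implies $\lambda<\lambda_-$. Take $(\delta,n)$ as coordinates on discs transversal to $\cF$. From \eqref{cov} we have $|x|=r^2/\kappa+\ve\Re\delta^2+\dots$ and $\lambda^2\kappa=|x|^2-\ve n^2$. With $\kappa_0=c_0^2/\lambda^2$, this and \eqref{L} give the lowest order terms
\[
3\lambda^2(\kappa-\kappa_0)=\ve(2c_0\Re\delta^2-n^2),\qquad c_0^2L=\ve\xi n+2\lambda\kappa_0\Re(\delta\bar z).
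\]
On the kernel of ${\rm d}L$ the quadratic form is proportional to
\[
\Re\delta^2-2r^2\xi^{-2}\bigl(\Re(\delta\bar z)\bigr)^2 .
\]
Its determinant is $(2r^2\Re z^2-\xi^2)/\xi^2$. Eliminating $|y|$ from \eqref{geo}, we find
\[
2r^2\Re z^2-\xi^2=r^4-2p^2|x|^2>0,
\]
so the form is definite.

By the Morse lemma with parameters, each disc has coordinates $(L,s_1,s_2)$ in which $\kappa=\kappa_*(L)\pm(s_1^2+s_2^2)$. The function $\kappa_*$ is even by \eqref{L2}. It does not depend on the disc, because the flow is transversal to the discs and preserves $\kappa$ and $L$. Hence the orbit is isolated in its level.

The pre-image in a disc of a small circle around the point $(\kappa_0,0)$ of the $(\kappa,L)$-plane is a sphere foliated into circles and two poles. The involution $\chi$ acts on it freely, exchanges the poles and preserves the circle $L=0$. As in Theorem~\ref{t4}, we obtain the molecule $A\!-\!T$. The loop manifold is an $\RP^2$-bundle over a circle, and every such bundle is trivial.
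\end{proof}

\section{The collection of compact iso-integral manifolds}

The levels of $\kappa$ in $\cN_2$ are compact, and they can all be read from \eqref{cov}. Put $k_1=\lambda\sqrt\kappa$ and $k_2=r^2/\kappa$. As in \cite{Kh14}, $\Cir^2+4m$ is the sphere with four M\"obius bands.

\begin{propos}
The iso-$\kappa$ manifold in $\cN_2$ is empty for $k_1>c_+$. For $k_1<c_+$, $k_1\neq c_-$, $k_2\notin\{k_1,c_-,c_+\}$, it is given in Table~$2$.
\end{propos}

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\multicolumn{3}{l}{Table 2. Iso-integral manifolds}\\ \hline
 & $k_1<c_-$ & $c_-<k_1<c_+$\\ \hline
$k_2>c_+$ & $\Tor^3$ & $\Cir^2{\times}\Cir^1$\\ \hline
$\max(k_1,c_-)<k_2<c_+$ & $\Tor^3\,\#\,(\Cir^2\tw\Cir^1)$ & $(\Cir^2{\times}\Cir^1)\,\#\,(\Cir^2\tw\Cir^1)$\\ \hline
$k_1<k_2<c_-$ & $(\Cir^2+4m){\times}\Cir^1$ & impossible\\ \hline
$k_2<k_1$ & $\Kl{\times}\Cir^1$ & $\Cir^2\tw\Cir^1$\\ \hline
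\end{tabular}
\end{center}

\begin{proof}
The surface $\Gamma=\{|x|^2-n^2=k_1^2\}\subset\mathcal A{\times}\bbR$ is the double of $\{|x|\geqslant k_1\}$. It is a torus in the first column and a sphere in the second. The level in $\cM_2$ is the double covering $\delta^2=-k_2-|x|e^{i\varphi}$ of $\Gamma{\times}\Cir^1$.

In the first row the covering is trivial, and the quotient by $\chi$ is $\Gamma{\times}\Cir^1$.

In the second row it is trivial outside the two discs $\{\varphi=\pi,\ |x|\geqslant k_2\}$ and is branched along their boundaries. So it consists of two copies of $\Gamma{\times}\Cir^1$ joined by two tubes, and $\chi$ exchanges both the copies and the tubes. The quotient is $\Gamma{\times}\Cir^1$ with one non-orientable handle.

In the third row we deform $|x|$ inside the annulus $\{|x|>k_2\}$, as in Theorem~\ref{t3}, and split off a circle. The other factor is a double covering of a torus with four branch points. Its quotient by $\chi$ is a non-orientable surface of Euler characteristic $-2$.

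In the last row the covering is that of $e^{i\varphi/2}$. The quotient is the mapping torus of the reflection $n\mapsto-n$ of $\Gamma$.
\end{proof}

\end{document}
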